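\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Simultaneous normalization and Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
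\maketitle

Let $X$ be a normal scheme, flat over a DVR. When is the special fiber $X_0$
normal? For curves this is decided by the $\delta$-invariant \cite{teissier, ch-l}.
In higher dimensions there is a further problem: $X_0$ can be regular in
codimension 1 without being $S_2$. Cones over irregular surfaces give such
examples \cite[15.5]{k-flat}.

In characteristic 0, Koll\'ar showed that this does not happen if the
normalization $\bar X_0$ has rational singularities \cite[14.2]{k-flat}. He
conjectured a corresponding flatness criterion over reduced bases
\cite[6.2.2]{k-flat}, and proved it for proper morphisms in characteristic 0 in
\cite{k-husk}. In positive or mixed characteristic the same conclusion is known
when $\bar X_0$ is $F$-rational (cf.\ \cite{ma-sch, mstww}), but in every
characteristic there are rational surface singularities that are not $F$-rational.

We determine in which dimensions the criterion survives. It holds for surfaces in
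all characteristics, and it fails for 3-folds in every characteristic $p>0$.

For a normal affine surface $Y$ over a field, with resolution $Y'\to Y$, let
$p_g(Y)$ be the dimension of $H^1(Y',\o_{Y'})$ over that field. The main result
says that the failure of normality is bounded by the drop of $p_g$.

\begin{thm}\label{main.thm}
Let $T$ be a complete DVR with uniformizer $t$ and algebraically closed residue
field $k$. Let $A$ be a complete, normal, local domain of dimension 3 that
dominates $T$ and has residue field $k$. Assume that $A_0:=A/tA$ is regular in
codimension 1, and let $R$ be its normalization. Then
$$
\dim_k (R/A_0)+p_g\bigl(A[1/t]\bigr)\leq p_g(R).
$$
In particular, if $R$ is a rational singularity, then $A_0$ is normal and $A$ is
Cohen--Macaulay.
\end{thm}

Here $p_g(A[1/t])$ is computed over the fraction field of $T$. When $A_0$ is
normal, this extends Elkik's semicontinuity of the geometric genus \cite{elkik} to
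surfaces in positive and mixed characteristic. The case of a normal and rational
$A_0$ goes back to Artin \cite{artin}.

We obtain the conjecture \cite[6.2.2]{k-flat} for families of surfaces, without
assumptions on the characteristic or on properness, together with an analog of the
$\delta$-constant theorem.

\begin{thm}\label{simnorm.thm}
Let $S$ be a reduced, excellent scheme and $f:X\to S$ a morphism of finite type
whose fibers have pure dimension 2. Let $Z\subset X$ be a closed subscheme,
quasi-finite over $S$, such that $X\setminus Z$ is flat over $S$ with geometrically
normal fibers. For $s\in S$, let $p_g(s)$ be the sum of the geometric genera of
those points of the normalized geometric fiber that lie over $Z$. Assume that
either
\begin{enumerate}
\item $p_g(s)=0$ for every $s\in S$, or
\item $Z$ is finite over $S$ and $p_g(s)$ is locally constant.
\end{enumerate}
Let $j:X\setminus Z\to X$ be the inclusion. Then
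$\bar X:=\spec_X j_*\o_{X\setminus Z}$ is a simultaneous normalization. That is,
$\bar X\to X$ is finite and $\bar X\to S$ is flat with geometrically normal fibers.
\end{thm}

One dimension higher, $F$-rationality can not be avoided, even for products.

\begin{thm}\label{dim3.thm}
Let $Y$ be a normal affine surface over an algebraically closed field of
characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item $Y$ is $F$-rational.
\item If $X_0$ is a Cartier divisor on a normal variety, $X_0$ is regular in
codimension 1 and $\bar X_0\cong Y\times \a^1$, then $X_0$ is normal.
\end{enumerate}
\end{thm}

In (\ref{proj.exmp}) we give, for every $p$, a projective counterexample to the
criterion whose generic fiber is a smooth 3-fold.

In characteristic 0, (\ref{main.thm}) is a quick consequence of
Grauert--Riemenschneider vanishing on the 3-fold $\spec A$; see (\ref{char0.say}).
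In residue characteristic $p$ the usual substitute is the absolute integral closure
$A^+$, as in \cite{bh-dj, ma-sch}. It gives an inequality with $p_g(R)$ replaced by
the length of the tight closure of $0$ in $H^2_{\m}(R)$, which can be larger. The
key step of our proof is to pass to Witt vectors of length $n$, after making the
base DVR absolutely integrally closed. This multiplies the left hand side by $n$
(\ref{special.prop}), while the right hand side becomes at most $n\cdot p_g(R)$
plus a constant (\ref{bound.prop}). The error disappears as $n\to\infty$.

The second of these estimates is a quantitative form of the relation between
rational and quasi-$F$-rational surface singularities studied in \cite{kttwyy3},
and its proof uses the tools of \cite{tanaka, kttwyy1}. It is not enough by
itself, since quasi-$F$-rationality does not pass from a Cartier divisor to the
ambient space in general; see \cite[Sec.4.2]{kty}.

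\section{Specialization of Witt vector cohomology}

\begin{say}[Notation]\label{not.say}
Let $T$ be a complete DVR with uniformizer $t$, fraction field $K$ and
algebraically closed residue field $k$. Let $(A,\m)$ be a complete, normal, local
domain of dimension $r+1\geq 3$ that dominates $T$ and has residue field $k$. Set
$A_0:=A/tA$ and assume that its punctured spectrum $U$ is normal.

By \cite[XIII.2.1]{sga2}, $U$ is connected. Thus the normalization
$R=H^0(U,\o_U)$ of $A_0$ is a complete local domain. Set
$$
d:=\dim_k (R/A_0).
$$
Since $A$ is $S_2$ of dimension $\geq 3$, the module $H^2_{\m}(A)$ has finite length
\cite[VIII.2.3]{sga2}. There is an exact sequence
$$
0\to R/A_0\to H^2_{\m}(A)\stackrel{t}{\to} H^2_{\m}(A)\to H^2_{\m}(R).
\eqno{(\ref{not.say}.1)}
$$

In the rest of this section $k$ has characteristic $p>0$. Let $\bar T$ be the
integral closure of $T$ in an algebraic closure $\bar K$ of $K$. It is a valuation
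ring with maximal ideal $\n$ and residue field $k$. Set
$\bar A:=A\otimes_T\bar T$, so that $\bar A/\n\bar A=A_0$.
\end{say}

\begin{defn}\label{Q.defn}
Fix $x_1,\dots,x_r\in\m$ whose images form a system of parameters of $A_0$. Let
$W_n$ denote the $p$-typical Witt vectors of length $n$, with Verschiebung $V$,
Teichm\"uller map $[\ ]$ and ghost components $w_0,\dots,w_{n-1}$. For an
$A$-algebra $B$ consider the \v Cech complex
$$
C^0_n(B)=\bigoplus_i W_n(B_{x_i})\stackrel{\partial}{\to}
C^1_n(B)=\bigoplus_{i<j} W_n(B_{x_ix_j})\to C^2_n(B)\to\cdots
$$
and set $Q_n(B):=C^1_n(B)/\partial C^0_n(B)$. If $r=2$, then $Q_n(B)$ is $H^1$ of
$W_n\o$ on $\spec B\setminus (x_1=x_2=0)$.

We say that $B$ has {\it depth $\geq 2$} if $B\to \ker(C^0_1(B)\to C^1_1(B))$ is an
isomorphism. This holds for $A$, $\bar A$ and $R$. For such a $B$ the kernel of
$\partial$ is $W_n(B)$ for every $n$. Since the truncation maps on Witt vectors
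are surjective, the snake lemma gives exact sequences
$$
0\to Q_1(B)\stackrel{V^{n-1}}{\longrightarrow} Q_n(B)\to Q_{n-1}(B)\to 0,
\eqno{(\ref{Q.defn}.1)}
$$
$$
0\to Q_{n-1}(B)\stackrel{V}{\longrightarrow} Q_n(B)\to Q_{1}(B)\to 0.
\eqno{(\ref{Q.defn}.2)}
$$
\end{defn}

\begin{lem}\label{level1.lem}
Let $P\subset Q_1(A)$ be the preimage of a finite dimensional $K$-subspace of
$Q_1(A)[1/t]$. Then $P$ is a finite $T$-module, and its image in $Q_1(R)$ has
dimension $\rank_T P+d$.
\end{lem}

Proof. By the snake lemma, multiplication by $t$ on $Q_1(A)$ has kernel $R/A_0$ and
cokernel $Q_1(A_0)=Q_1(R)$. The quotient $Q_1(A)/P$ is torsion free, so $P/tP$
injects into $Q_1(R)$. If $P$ is finite over $T$, then
$\dim_k P/tP=\rank_T P+d$, as claimed.

To prove finiteness, set $I:=(x_1,\dots,x_r)$. The kernel of $Q_1(A)\to C^2_1(A)$
is $H^2_I(A)$. The image of $P$ in $C^2_1(A)$ is torsion free, of finite rank and
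$t$-adically separated. Hence it is finite over $T$ by \cite[Thm.8.4]{mats}.

Since $H^i_I(A)=0$ for $i<2$, the $T$-torsion of $H^2_I(A)$ is $H^2_{\m}(A)$, which
has finite length. Thus $P\cap H^2_I(A)$, being of finite rank, is killed by some
$I^N$. It is therefore contained in
$$
\Hom_A\bigl(A/I^N, H^2_I(A)\bigr)=\Ext^2_A(A/I^N,A),
$$
which is finite over $T$ because $A/I^N$ is. \qed

\begin{defn}\label{length.defn}
Inverting $[t]$ in $W_n(\bar T)$ gives $W_n(\bar K)$. This is an Artin ring. It is
local if $K$ has characteristic $p$, and the ghost components identify it with
$\bar K^n$ otherwise. The {\it generic length} of a $W_n(\bar T)$-module $M$ is
$$
\gamma(M):=\len_{W_n(\bar K)} M\bigl[1/[t]\bigr].
$$
We call $M$ {\it torsion free} if $[t]$ acts injectively on it. For a submodule
$P\subset Q_n(\bar A)$, the {\it special length} $\sigma(P)$ is the length over
$W_n(k)$ of the image of $P$ in $Q_n(R)$.

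Note that $w_i([a])=a^{p^i}$, so
$$
w_i\bigl(W_n(\bar T)\bigr)=\bar T\quad\mbox{and}\quad w_i\bigl(W_n(\n)\bigr)=\n
\quad\mbox{for every } i<n.
\eqno{(\ref{length.defn}.1)}
$$
This is the reason for replacing $T$ by $\bar T$.
\end{defn}

The next two lemmas compare the generic and special lengths in opposite directions.

\begin{lem}\label{tf.lem}
Let $M$ be a torsion free $W_n(\bar T)$-module with $\gamma(M)<\infty$. Then
$M/W_n(\n)M$ has length $\leq \gamma(M)$.
\end{lem}

Proof. Intersect $M$ with a composition series of $M[1/[t]]$. Since tensor product
is right exact, we are reduced to the case when $M[1/[t]]$ is simple. Then
$M[1/[t]]\cong \bar K$, with $W_n(\bar K)$ acting through some $w_i$. By
(\ref{length.defn}.1), $M$ is a $\bar T$-submodule of $\bar K$ and $W_n(\n)M=\n M$.
Of any two elements of $M$, one is a $\bar T$-multiple of the other. Thus
$\dim_k M/\n M\leq 1$. \qed

\begin{lem}\label{excess.lem}
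Every finitely generated submodule $M\subset Q_n(\bar A)$ is contained in a finitely
generated submodule $P$ such that $\sigma(P)\geq \gamma(P)+nd$.
\end{lem}

Proof. We use induction on $n$, starting with the trivial case $n=0$. Choose a
finitely generated $P'\subset Q_{n-1}(\bar A)$ that contains the image of $M$ and
satisfies $\sigma(P')\geq \gamma(P')+(n-1)d$. After adding lifts of its generators
to $M$, we may assume that $M$ maps onto $P'$.

By (\ref{Q.defn}.1), the kernel of $M\to P'$ is $V^{n-1}M''$ for some
$M''\subset Q_1(\bar A)=Q_1(A)\otimes_T\bar T$. The ring $W_n(\bar T)$ acts on
$V^{n-1}Q_1(\bar A)$ through the surjection $w_{n-1}$. So its submodules are the
$\bar T$-submodules of $Q_1(\bar A)$, and their generic length is their rank. In
particular, $M''$ has finite rank.

A finite dimensional subspace of $Q_1(A)\otimes_T\bar K$ is contained in one that is
defined over $K$. Thus (\ref{level1.lem}) gives a finitely generated
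$\bar T$-submodule $P''\subset Q_1(\bar A)$ such that $M''[1/t]\subset P''[1/t]$ and
$\sigma(P'')=\gamma(P'')+d$.

Set $P:=M+V^{n-1}P''$. Then $\gamma(P)=\gamma(P')+\gamma(P'')$, and
(\ref{Q.defn}.1) for $B=R$ shows that $\sigma(P)\geq \sigma(P')+\sigma(P'')$. \qed

\begin{prop}\label{special.prop}
Let $N\subset Q_n(\bar A)$ be a submodule such that $Q_n(\bar A)/N$ is torsion free.
Then $\sigma(N)\geq nd+\gamma(M)$ for every finitely generated submodule
$M\subset N$.
\end{prop}

Proof. Choose $P\supset M$ as in (\ref{excess.lem}). The module $P/(P\cap N)$ is
torsion free, of generic length $\leq \gamma(P)-\gamma(M)$. It surjects onto the
quotient of the images of $P$ and of $P\cap N$ in $Q_n(R)$, and this quotient is
killed by $W_n(\n)$. By (\ref{tf.lem}),
$$
\sigma(N)\geq \sigma(P\cap N)\geq \sigma(P)-\gamma(P)+\gamma(M)\geq nd+\gamma(M).
\qed
$$

\section{Surface singularities}

In this section $(R,\m)$ is a complete, normal, local domain of dimension 2 and
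characteristic $p>0$, with algebraically closed residue field. Let $L$ be its
fraction field and $U$ its punctured spectrum. As in (\ref{Q.defn}), we write
$Q_n(R)=H^1(U,W_n\o_U)$. The Frobenius $F$ acts on Witt vectors by raising each
component to the $p$th power.

\begin{prop}\label{bound.prop}
Let $B$ be an $R$-algebra on which a system of parameters $x_1,x_2$ of $R$ is a
regular sequence, with $B\neq (x_1,x_2)B$. Set
$N_n:=\ker\bigl(Q_n(R)\to Q_n(B)\bigr)$. Then there is a constant $c$ such that
$$
\len N_n\leq n\cdot p_g(R)+c\quad\mbox{for every } n.
$$
\end{prop}

\begin{say}[Witt vectors with poles]\label{poles.say}
Let $\pi:Y\to\spec R$ be a projective resolution such that the reduced preimage $E$
of the closed point is a simple normal crossing divisor. Following \cite{tanaka},
for a ${\mathbb Q}$-divisor $D$ supported on $E$, let $W_n\o_Y(D)$ be the sheaf of
those $(a_0,\dots,a_{n-1})\in W_n(L)$ for which $a_i$ is a section of
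$\o_Y(\lfloor p^iD\rfloor)$. It is a sheaf of groups, and $F$ maps $W_n\o_Y(D)$
injectively to $W_n\o_Y(pD)$.

For any field $L'$ of characteristic $p$, Serre's map
$$
s:W_n(L')\to \Omega^1_{L'},\qquad s(a)=\sum_i a_i^{p^{n-1-i}}\dlog a_i
$$
is additive and its kernel is $FW_n(L')$; see \cite[\S 7]{serre} or
\cite[I.3.11]{illusie}. (Terms with $a_i=0$ are omitted.)
\end{say}

The local analysis in the next proof is standard; compare \cite{kato, kttwyy1}.

\begin{lem}\label{inj.lem}
Assume that $-D$ is $\pi$-ample. Then
$$
F:H^2_E\bigl(Y,W_n\o_Y(D)\bigr)\to H^2_E\bigl(Y,W_n\o_Y(pD)\bigr)
$$
is injective for all sufficiently large $n$ such that $p^nD$ is integral.
\end{lem}

Proof. Set ${\mathcal B}:=W_n\o_Y(pD)/FW_n\o_Y(D)$. It is enough to show that
$H^1_E(Y,{\mathcal B})=0$. The map $s$ gives an injection
$$
{\mathcal B}\hookrightarrow {\mathcal G}:=\Omega^1_Y(\log E)(p^nD).
$$
Since $R$ is $F$-finite, ${\mathcal G}$ is locally free of rank 2. By duality
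\cite[p.188]{lipman}, $H^1_E(Y,{\mathcal G})$ is dual to
$H^1(Y,{\mathcal G}^{\vee}\otimes\omega_Y)$, and this is zero for $n\gg 1$ by Serre
vanishing. It remains to prove that $H^0_E(Y,{\mathcal G}/{\mathcal B})=0$. That is,
a local section $\omega$ of ${\mathcal G}$ that lies in ${\mathcal B}$ outside $E$
should lie in ${\mathcal B}$.

First we check this at a generic point of $E$. Let $z$ be a uniformizer, $\kappa$ the
residue field and $\delta$ the coefficient of $D$ there. Write $\omega=s(a)$ with
$a\in W_n(L)$, and set
$$
\mu(a):=\max_i\ \bigl(-p^{n-1-i}\ord_z a_i\bigr).
$$
If $\mu(a)\leq p^n\delta$, then $a\in W_n\o_Y(pD)$ and we are done. Otherwise let
$\bar a_i\in\kappa[z,z^{-1}]$ be the leading term of $a_i$ if $i$ achieves the
maximum, and $0$ if not. The term of $s(a)$ with a logarithmic pole of order
$\mu(a)$ is
$$
s(\bar a)\in z^{-\mu(a)}\bigl(\Omega^1_{\kappa}\oplus\kappa\dlog z\bigr)
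\subset \Omega^1_{\kappa(z)}.
$$
It vanishes since $\omega\in{\mathcal G}$. So each $\bar a_i$ is a $p$th power in
$\kappa(z)$, necessarily of a monomial. Choose $b_i\in L$ with these monomials as
leading terms, and $b_i=0$ if $\bar a_i=0$. The polynomials giving Witt
subtraction are weighted homogeneous, so $\mu(a-Fb)<\mu(a)$. Since
$s(a-Fb)=\omega$, we conclude by induction on $\mu(a)$.

Thus $\omega$ lies in ${\mathcal B}$ outside finitely many closed points. The
$V$-filtration of ${\mathcal B}$ has graded pieces
$$
F_*\o_Y\bigl(\lfloor p^{i+1}D\rfloor\bigr)\big/\o_Y\bigl(\lfloor p^{i}D\rfloor\bigr).
$$
These are locally free. Indeed, in local coordinates adapted to $E$ the numerator
has a basis of monomials, and the denominator is generated by one of them. Hence
sections of ${\mathcal B}$ extend across closed points. \qed

\begin{say}[Proof of (\ref{bound.prop})]
Each $N_n$ is an $F$-stable $W_n(R)$-submodule of $Q_n(R)$. By (\ref{Q.defn}.2) for
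$R$ and for $B$, there are exact sequences
$$
0\to N_{n-1}\stackrel{V}{\to} N_n\to N_1.
$$
So it is enough to prove that the image of $N_n\to N_1$ has dimension $\leq p_g(R)$
for $n\gg 1$, and that $N_1$ has finite length.

The class of $1/(x_1x_2)$ is not in $N_1$. Thus $N_1$ is a proper, $F$-stable
submodule of $Q_1(R)=H^2_{\m}(R)$. It is therefore contained in the tight closure of
$0$, which has finite length since $U$ is regular \cite{smith}.

Let $a\in R$ kill $N_1$. We claim that $[a^2]$ kills every $N_n$. Indeed,
$[a]N_n\subset VN_{n-1}$, so by induction
$$
[a^2]N_n\subset [a]\cdot VN_{n-1}=V\bigl([a^p]N_{n-1}\bigr)=0.
$$
Hence there is a system of parameters $u,v$ such that $[u]$ and $[v]$ kill every
$N_n$.

Choose $Y$ as in (\ref{poles.say}) such that $(u,v)\o_Y=\o_Y(-G)$ is invertible.
Choose an integral divisor $\Delta\geq 2G$, supported on $E$, such that $-\Delta$ is
$\pi$-ample. For a ${\mathbb Q}$-divisor $D$ supported on $E$, let
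$$
o_D:Q_n(R)=H^1(U,W_n\o_U)\to H^2_E\bigl(Y,W_n\o_Y(D)\bigr)
$$
be the boundary map. Its kernel is the image of $H^1(Y,W_n\o_Y(D))$.

We claim that $o_{\Delta}(N_n)=0$. Let $\xi$ be a \v Cech cocycle representing an
element of $N_n$. Write $[u]\xi=\partial\alpha$ and $[v]\xi=\partial\beta$. Then
$w:=[v]\alpha-[u]\beta$ lies in $H^0(U,W_n\o_U)=W_n(R)$. Thus, on the cover
$U=(u\neq 0)\cup(v\neq 0)$, our class is given by $\pm w/[uv]$. This cover is the
restriction of the cover of $Y$ by the two open sets where $u$, respectively $v$,
generates $\o_Y(-G)$. On their intersection, $w/[uv]$ is a section of
$W_n\o_Y(2G)\subset W_n\o_Y(\Delta)$. This proves the claim.

Now fix $e$ such that $\lfloor \Delta/p^e\rfloor=0$. For $\xi\in N_n$ we have
$$
F^e\bigl(o_{\Delta/p^e}(\xi)\bigr)=o_{\Delta}(F^e\xi)=0.
$$
Apply (\ref{inj.lem}) to $\Delta/p,\dots,\Delta/p^e$. We get that
$o_{\Delta/p^e}(N_n)=0$ for $n\gg 1$. The $0$th component maps
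$W_n\o_Y(\Delta/p^e)$ to $\o_Y$. Therefore the image of $N_n$ in $H^1(U,\o_U)$ is
contained in the image of $H^1(Y,\o_Y)$, which has dimension $\leq p_g(R)$. \qed
\end{say}

\section{Simultaneous normalization}

We prove (\ref{main.thm}) using the notation of (\ref{not.say}), with $r=2$. Set
$g:=p_g(A[1/t])$. We start with the classical case.

\begin{say}[Proof of (\ref{main.thm}) in residue characteristic 0]\label{char0.say}
This is essentially the argument of \cite{elkik}. Let $\pi:X'\to \spec A$ be a
resolution such that the birational transform $Y$ of $\spec A_0$ is regular. Then
$R^1\pi_*\omega_{X'}=0$; see \cite{murayama} for this generality. Set
$M:=t\cdot \pi_*\omega_{X'}(Y)\subset \omega_A$. By the vanishing, the image of $M$
in $\omega_A/t\omega_A\subset\omega_R$ is $\pi_*\omega_Y$, which has colength
$p_g(R)$ in $\omega_R$.

By local duality, the colength of $\omega_A/t\omega_A$ in $\omega_R$ is the length
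of $H^2_{\m}(A)/tH^2_{\m}(A)$. This equals $d$ by (\ref{not.say}.1). So the finite
$T$-module $\omega_A/M$ has rank $g$, and its reduction modulo $t$ has dimension
$p_g(R)-d$. \qed
\end{say}

\begin{say}[Absolute integral closures]\label{plus.say}
Assume now that $k$ has characteristic $p>0$. Let $A^+\supset \bar T$ be the
integral closure of $A$ in an algebraic closure of its fraction field. We use two
theorems.
\begin{enumerate}
\item For every $0\neq \tau\in\n$, the sequence $\tau,x_1,x_2$ is regular on $A^+$.
\item Let $X'\to\spec A$ be projective and birational, with $X'$ integral, and let
$X'^+$ be its normalization in the fraction field of $A^+$. Then
$H^1(X'^+,\o/t\o)=0$.
\end{enumerate}
In equal characteristic, (1) is the main theorem of \cite{ho-hu}, and (2) follows
from the vanishing of $H^i(X'^+,\o)$ for $i>0$ \cite[Thm.1.5]{bhatt-p}. In mixed
characteristic, (1) is the Cohen--Macaulay property of $A^+/pA^+$
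\cite[Thm.5.1]{bhatt-mix}, and $H^i(X'^+,\o/p\o)=0$ for $i>0$ by
\cite[Thm.3.1]{bhatt-mix}. Thus $p$, and hence $t$, is surjective on
$H^1(X'^+,\o)$ and injective on $H^2(X'^+,\o)$. This gives (2).
\end{say}

\begin{say}[Proof of (\ref{main.thm}) in residue characteristic $p$]
Since $U$ is regular, $\spec A$ is regular along $U$. So we can choose $x_1,x_2$ in
(\ref{Q.defn}) such that they vanish on the singular locus of $\spec A$.

Set $B:=A^+/\n A^+$. It is the direct limit of the rings $A^+/\tau A^+$, so
$x_1,x_2$ is a regular sequence on $B$ by (\ref{plus.say}.1), and
$B\neq (x_1,x_2)B$. In particular $B$ has depth $\geq 2$, so $A_0\to B$ extends to
$R\to B$. Let $N_n\subset Q_n(R)$ be as in (\ref{bound.prop}).

Both $A^+$ and $A^+/tA^+$ have depth $\geq 2$. By the snake lemma, $Q_1(A^+)$ is
torsion free, and by (\ref{Q.defn}.1) so is $Q_n(A^+)$. Let $N\subset Q_n(\bar A)$
be the preimage of
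$$
\bigcap_{j\geq 0}\ [t]^j\,Q_n(A^+).
$$
Then $Q_n(\bar A)/N$ is torsion free. Since $[t]$ kills $Q_n(B)$, the image of $N$
in $Q_n(R)$ is contained in $N_n$. By (\ref{bound.prop}),
$$
\sigma(N)\leq n\cdot p_g(R)+c.
$$

Next we find a submodule of $N$ of generic length $ng$. Resolve $\spec A[1/t]$ by
blowing up a subscheme supported at its singular points. Let $X'\to\spec A$ be the
blow-up of the closure of this subscheme. It is an isomorphism outside
$(x_1=x_2=0)$, so there is a restriction map
$$
\rho_n:H^1\bigl(X'_{\bar T},W_n\o\bigr)\to Q_n(\bar A).
$$
On $X'^+$, the sheaf $W_n\o/[t]^jW_n\o$ is a successive extension of copies of
$\o/t\o$. By (\ref{plus.say}.2), $[t]^j$ is surjective on $H^1(X'^+,W_n\o)$. Hence
$\im\rho_n\subset N$.

Now invert $[t]$. On the resolution $X'_K$ of $\spec A[1/t]$, the group $H^1(\o)$
has dimension $g$ and $H^2(\o)=0$. Moreover, $H^1(\o)$ injects into $Q_1(A)[1/t]$,
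since $H^1$ of $\o$ with supports in the exceptional curves is zero
\cite[Thm.2.4]{lipman}. Comparing the resulting exact sequences
$$
0\to H^1\bigl(X'_{\bar K},\o\bigr)\stackrel{V^{n-1}}{\longrightarrow}
H^1\bigl(X'_{\bar K},W_n\o\bigr)\to H^1\bigl(X'_{\bar K},W_{n-1}\o\bigr)\to 0
$$
with (\ref{Q.defn}.1), we see by induction that $\gamma(\im\rho_n)=ng$.

Choose a finitely generated $M\subset\im\rho_n$ with $\gamma(M)=ng$. Then
(\ref{special.prop}) gives
$$
nd+ng\leq \sigma(N)\leq n\cdot p_g(R)+c.
$$
This holds for every $n$, so $d+g\leq p_g(R)$. \qed
\end{say}

\begin{cor}\label{3fold.cor}
Let $X$ be a normal 3-fold over a perfect field and $D\subset X$ an effective Cartier
divisor. Assume that either
\begin{enumerate}
\item $D$ is regular in codimension 1 and its normalization has rational
singularities, or
\item $(X,D)$ is purely log terminal.
\end{enumerate}
Then $D$ is normal and $X$ is Cohen--Macaulay along $D$.
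\end{cor}

Proof. By adjunction and the rationality of log terminal surface singularities, (2)
implies (1); see \cite[Chaps.2--4]{k-sing}. We may assume that the field $k$ is
algebraically closed. Apply (\ref{main.thm}) to the completion of $X$ at a closed
point of $D$, with $T=k[[t]]$ for a local equation $t$ of $D$. \qed

\medskip

In characteristic $p>5$, case (2) is known without the Cartier assumption
\cite{ha-xu}. In characteristic 2 that assumption is necessary \cite{ca-ta}.

For proper morphisms, one can pass from a DVR to a reduced base using the space of
simultaneous normalizations, as in \cite[Sec.3]{k-husk}. For surfaces there is a
direct local argument.

\begin{say}[Proof of (\ref{simnorm.thm})]
First let $S=\spec T$, where $T$ is a complete DVR with algebraically closed residue
field. Then $X\setminus Z$ is normal and $\bar X$ is the normalization of its
closure. We claim that the special fiber of $\bar X\to S$ is normal. In case (1),
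apply (\ref{main.thm}) at each of its points $y$ lying over $Z$.

In case (2), note that forming $\bar X$ commutes with finite extensions of $T$. So we
may assume that the points of the geometric generic fiber over $Z$, and their
resolutions, are defined over $K$. Each of them specializes to one of the points
$y$, since $Z$ is finite over $T$. Add up the inequalities (\ref{main.thm}) over all
$y$. Since $p_g(s)$ is constant, every $\dim_k (R/A_0)$ is zero, proving the claim.

In general, the formation of $j_*\o_{X\setminus Z}$ commutes with flat base change.
We may thus assume that $S=\spec\Lambda$, where $\Lambda$ is a reduced, complete
local ring, and work on an affine open subset $\spec O\subset X$. Let
$\partial:C^0\to C^1$ be the beginning of a \v Cech complex of the structure sheaf of
$\spec O\setminus Z$. Its terms are flat over $\Lambda$. On the closed fiber, the
kernel $R$ of $\partial$ is finite over $O$ and geometrically normal.

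Let hats denote $\m_{\Lambda}$-adic completion. The $\hat C^i$ are completions of
free modules. Lifting a splitting of $\partial$ from the closed fiber, we can write
$$
\hat C^0=\tilde R\oplus\tilde E,\qquad \hat C^1=\tilde Q\oplus \tilde E,\qquad
\partial=\phi\oplus {\rm id}.
$$
Here the summands are completions of free modules, $\tilde R$ lifts $R$, and
$\phi:\tilde R\to\tilde Q$ is zero modulo $\m_{\Lambda}$.

Let $\Lambda\to T$ be a local homomorphism to a complete DVR with algebraically
closed residue field $k$. By the first part, every element of $R\otimes k$ lifts to
a function on $(\spec O\setminus Z)_T$. So the kernel of $\phi_T$ surjects onto
$R\otimes k$, which forces $\phi_T=0$. Since $\Lambda$ is reduced, it embeds into a
product of such rings $T$. Therefore $\phi=0$.

Thus $\tilde R=\ker(\hat C^0\to\hat C^1)$ is an $\hat O$-algebra, flat over
$\Lambda$, with closed fiber $R$. By Nakayama's lemma and flatness,
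$\hat O\to\tilde R$ is finite, and it is an isomorphism outside a closed subset
$Z'\subset\spec\hat O$ that contains the preimage $\hat Z$ of $Z$ and is finite over
$\Lambda$. Since $R$ is $S_2$, $\tilde R$ has depth $\geq 2$ along $Z'$. The points
of $Z'\setminus \hat Z$ map to closed points of fibers of $X\setminus Z\to S$, so
$\hat O$ has depth $\geq 2$ at these points. Hence
$$
H^0\bigl(\spec O\setminus Z,\o\bigr)\otimes_O\hat O=
H^0\bigl(\spec\hat O\setminus Z',\o\bigr)=\tilde R.
$$

We conclude that every stalk of $j_*\o_{X\setminus Z}$ is finite, flat over $S$ and
has geometrically normal fiber. Finally, given $x\in Z$, take a coherent subsheaf of
$j_*\o_{X\setminus Z}$ that agrees with it at $x$ and outside $Z$. Near $x$ this
subsheaf is flat with Cohen--Macaulay fibers, so it equals $j_*\o_{X\setminus Z}$
there. Thus $j_*\o_{X\setminus Z}$ is coherent. \qed
\end{say}

\section{Higher dimensions}

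If the fibers have dimension $\geq 3$, their codimension 2 points have imperfect
residue fields, and (\ref{main.thm}) does not apply to them. This is not a defect of
the method.

\begin{say}[Proof of (\ref{dim3.thm})]
The implication (1) $\Rightarrow$ (2) is a standard argument, cf.\
\cite{ma-sch, mstww}. Assume that $X_0$ is not normal. Let $A$ be the completion of
the ambient variety at a generic point of the non-normal locus, $t$ an equation of
$X_0$ and $R$ the normalization of $A/tA$. Then $R$ is $F$-rational. The sequence
(\ref{not.say}.1) is valid for any residue field, and it shows that
$H^2_{\m}(A)\to H^2_{\m}(R)$ is nonzero. Since $R$ is Cohen--Macaulay, it has
dimension 2.

As $H^2_{\m}(A^+)=0$ by \cite{ho-hu}, the map
$H^2_{\m}(R)\to H^2_{\m}(A^+/tA^+)$ has a nonzero kernel. This kernel is a proper,
$F$-stable submodule, contradicting $F$-rationality \cite{smith}.

Conversely, assume that $Y$ is not $F$-rational at $y$, and set
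$U:=Y\setminus\{y\}$. The tight closure of $0$ in $H^2_y(\o_Y)=H^1(U,\o_U)$ is
nonzero, finite dimensional and $F$-stable. So there is a class $\eta\neq 0$ such
that $F\eta=\epsilon\eta$ with $\epsilon\in\{0,1\}$. On an affine cover $\{U_i\}$ of
$U$, write
$$
\eta=(\eta_{ij})\quad\mbox{and}\quad \eta_{ij}^p-\epsilon\eta_{ij}=h_i-h_j,
\quad\mbox{where } h_i\in\o(U_i).
$$
Glue the schemes $\spec \o(U_i)[s_i,t]$ by $s_i=s_j+t\eta_{ij}$ to get an
$\a^1$-bundle $X^{\circ}\to U\times\a^1_t$. The functions
$$
s_i^p-\epsilon t^{p-1}s_i-t^ph_i
$$
agree on the overlaps, so they define a function $z$ on $X^{\circ}$. The morphism
$X^{\circ}\to U\times \a^2_{z,t}$ is finite. Let $X$ be the normalization of
$Y\times\a^2_{z,t}$ in $X^{\circ}$, and set $X_0:=(t=0)\subset X$.

Then $X_0$ contains $U\times\a^1_s$ as an open subset whose complement is a curve.
So $X_0$ is regular in codimension 1 and $\bar X_0=Y\times\a^1_s$. If $X_0$ were
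normal, then $s$ would lift to a function on the affine variety $X$. On the $i$th
chart this lift has the form $s_i+tg_i(s_i,t)$, hence $g_j-g_i=\eta_{ij}$. Setting
$t=s=0$ shows that $\eta=0$, a contradiction. \qed
\end{say}

\begin{exmp}\label{proj.exmp}
For every $p>0$ we construct a normal, flat, projective $X\to\spec k[[t]]$, with $k$
algebraically closed of characteristic $p$, such that
\begin{enumerate}
\item the generic fiber is a smooth 3-fold,
\item $X_0$ is smooth outside a curve,
\item $\bar X_0$ has rational singularities, but
\item $X_0$ is not normal.
\end{enumerate}
Non-normal limits of 3-folds of a related kind appear in \cite{k-3fold}.

Let $G={\mathbb Z}/p$ act on $\p^1\times\p^1$ by $(x,y)\mapsto (x+1,y+1)$. The only
fixed point is $(\infty,\infty)$. The quotient $Y$ is a rational surface, with
function field $k(x^p-x,x-y)$. A section of $\omega_Y$ pulls back to a 2-form on
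$\p^1\times\p^1$, so $H^2(Y,\o_Y)=0$. The Leray spectral sequence of a resolution now
shows that $Y$ has a rational singularity.

Let $E\to\spec k[[t]]$ be an elliptic curve with supersingular special fiber $E_0$
and with a section $e$ of order $p$. Then $e$ specializes to $0\in E_0$. Let $G$ act
on $E$ by translation by $e$, and set
$$
X:=\bigl(\p^1\times\p^1\times E\bigr)/G.
$$
The action is free outside the curve $C=\{(\infty,\infty)\}\times E_0$. This gives
(1) and (2), and (3) holds since $\bar X_0=Y\times E_0$.

For (4) we argue as in \cite{fogarty}. Let $O$ be the 3-dimensional local ring at
the generic point of $C$. Its punctured spectrum is an \'etale $G$-cover of the
punctured spectrum of $O^G$, so $H^1(G,O)$ injects into $H^2_{\m}(O^G)$. The cocycle
that sends a generator of $G$ to $1$ is not a coboundary, since $G$ acts trivially on
the residue field. Thus $O^G$ has depth 2 and $X_0$ is not $S_2$.
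\end{exmp}

At closed points, (\ref{special.prop}) gives a bound in every dimension. In
characteristic 0 the corresponding defect is always zero; see \cite{bh-dj} and the
references there.

\begin{cor}\label{highdim.cor}
Notation as in (\ref{not.say}). Assume that $r\geq 3$ and that $k$ has characteristic
$p>0$. Then
$$
\dim_k(R/A_0)\leq \dim_k\ \bigcap_n\ \im\bigl(H^1(U,W_n\o_U)\to H^1(U,\o_U)\bigr).
$$
In particular, $A_0$ is normal if the lengths of the $H^1(U,W_n\o_U)$ are bounded.
\end{cor}

Proof. Let $N\subset Q_n(\bar A)$ be the submodule of elements killed by a power of
$[t]$. Since $C^2_n(\bar A)$ is torsion free, the elements of $N$ are represented by
cocycles. So the image of $N$ in $Q_n(R)$ lies in $H^1(U,W_n\o_U)$, and
(\ref{special.prop}) gives
$$
nd\leq \len H^1(U,W_n\o_U)=
\sum_{i=1}^n\dim_k\im\bigl(H^1(U,W_i\o_U)\to H^1(U,\o_U)\bigr).
$$
These images form a decreasing sequence of subspaces of the finite dimensional
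space $H^1(U,\o_U)=H^2_{\m}(R)$. Divide by $n$ and let $n\to\infty$. \qed

\end{document}
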